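\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\mat}[1]{\boldsymbol{#1}}
\newcommand{\ssum}{\sideset{}{^*}\sum}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[L\'evy processes with a deterministic time horizon]{Fluctuation theory for L\'evy processes on a bounded set with a deterministic time horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exit identities for L\'evy processes are explicit at exponential and matrix-exponential times, while a deterministic time is normally reached by approximation. We show that on a bounded set there is an exact series. If a real L\'evy process hits points, then its semigroup killed outside a bounded open set $D$ is the sum of its eigenfunction expansion, with suitably grouped terms. This holds for all $t>0$ in the case of unbounded variation, where the root functions are also complete. In the case of bounded variation with drift $d$ it holds for $t>|D|/|d|$, a threshold which cannot be lowered in general. No symmetry, sector condition or regularity of the L\'evy measure is assumed. For every spectrally-negative process we obtain the finite-time laws of two-sided exit and of reflected first passage as series over the complex zeros of the scale functions. For such a process of unbounded variation the zeros determine the killed process up to an Esscher transform.
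\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a spectrally-negative L\'evy process, for instance the capital of an insurance company, started at $x\in(0,a)$. Its exit from this interval is described by the scale function $W_q$ through
\begin{equation}\label{eq:exit}
\e_x(e^{-q\tau_a^+};\tau_a^+<\tau_0^-)=W_q(x)/W_q(a)
\end{equation}
and many related formulas, see~\cite{avram,kkr}. These are Laplace transforms in time, and so they answer questions about an independent exponential horizon of rate~$q$.

The horizon of practical interest is usually a fixed date. It can be approximated by an Erlang time~\cite{usabel}, and Bladt and Ivanovs~\cite{BI} showed that any matrix-exponential (ME) time can be used instead: the formulas are continued to $q\in\C_+=\{\Re q>0\}$ and evaluated at a matrix. An exact answer should be sought in the other half-plane, where $q\mapsto W_q(a)$ has zeros. For a Brownian motion the residues at these zeros add up to the classical sine series, and for symmetric processes the spectral theorem gives an analogue~\cite{getoor}. Without symmetry it is not clear that there are enough eigenvalues, let alone that the series converges.

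The general results on non-symmetric processes in an interval which are known to us concern the leading term. Bertoin~\cite{bertoin97} identified the decay rate with the first negative zero of $W_q(a)$; see~\cite{kolb,sakhnovich} for two-sided jumps and~\cite{noba} for more general one-sided Markov processes. Full expansions have been found on unbounded domains for stable processes~\cite{KK,mucha,patie} and for processes with completely monotone jumps~\cite{kwasnicki}. On an interval, completeness is known for fractional differential operators~\cite{malamud}. Lidskii's theorem~\cite{lidskii} gives a grouped expansion when the generator is sectorial and its singular values grow sufficiently fast, as for a stable process of index above one. Such conditions fail for general one-sided processes and, in particular, for the Cram\'er--Lundberg process.

In this paper we prove the expansion for every real L\'evy process which hits points and every bounded open set (Theorems~\ref{thm:main} and~\ref{thm:exitlaw}). The jumps may be two-sided, and the process need not have transition densities. For an arbitrary spectrally-negative process the deterministic-time counterpart of~\eqref{eq:exit} is
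\[
\p_x(t<\tau_a^+<\tau_0^-)=\ssum_{\lambda:\,W_{-\lambda}(a)=0}\frac{W_{-\lambda}(x)}{\lambda\,\partial_qW_q(a)|_{q=-\lambda}}\,e^{-\lambda t},\qquad t>aW_0(0),
\]
written here for simple zeros and a point of continuity $t$. The star indicates a grouping of the terms. In the unbounded variation case $W_0(0)=0$, and the zeros are taken in the order of increasing modulus. In this case we also obtain completeness, a Weyl-type law, a product formula for $W_q(a)$ and the solution of the inverse spectral problem.

The proof starts from the observation that Kesten's integral test for hitting points bounds the trace of the real part of the killed resolvent. This brings in Liv\v{s}ic's theory of dissipative operators~\cite[Ch.\ V]{GK}, from which we borrow the characteristic function and its determinant. Completeness could be read off from his criterion once our trace formula is known. Convergence of the series requires in addition a construction of contours with no loss in the exponential rate, and for this we use the classical length--area method~\cite[Ch.\ 4]{ahlfors}.

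The rest of this section fixes the notation. Section~\ref{sec:toolkit} contains the analytic tools, which are applied to general L\'evy processes and Markov additive processes in Section~\ref{sec:general}. Sections~\ref{sec:W}--\ref{sec:inverse} treat one-sided processes: two-sided exit, reflection and the inverse problem. We end with examples and an open problem. Two lemmas are proven in the Appendix.

\subsection{L\'evy processes}
Let $X$ be a real L\'evy process with $\e e^{\ii\xi X_t}=e^{-t\Psi(\xi)}$, and write $\p_x$ when it starts at~$x$. For $q>0$ the potential measure $U_q(\D x)=\int_0^\infty e^{-qt}\p(X_t\in\D x)\D t$ has Fourier transform $1/(q+\Psi)$. Our only assumption is
\begin{equation}\label{eq:K}\tag{K}
\kappa(q)=\frac1\pi\int_\R\Re\frac{1}{q+\Psi(\xi)}\D\xi<\infty
\end{equation}
for some, and then for all, $q>0$. We use the following results of Kesten~\cite{kesten} and Bretagnolle~\cite{bretagnolle}, see also~\cite[Sec.\ II.5]{bertoin} and~\cite[Sec.\ 43]{sato}. Compound Poisson processes aside, \eqref{eq:K} holds if and only if $X$ hits points. It is satisfied by all processes with a Gaussian part and all non-monotone processes with one-sided jumps. A process of bounded variation (b.v.) satisfies it exactly when its linear drift $d$ is non-zero. If $X$ has unbounded variation (u.v.) and~\eqref{eq:K} holds, then $U_q$ has a continuous density with $0\leq u_q(x)\leq u_q(0)$. Put
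\[c=1/|d|\ \text{ in the b.v.\ case},\qquad c=0\ \text{ in the u.v.\ case}.\]
\begin{lemma}\label{lem:kappa}
Under~\eqref{eq:K} we have $\kappa(q)\to c$ as $q\to\infty$. In the u.v.\ case $\kappa(q)=2u_q(0)$.
\end{lemma}

\subsection{The killed semigroup}\label{sec:killed}
Let $D\subset\R$ be non-empty, bounded and open, with Lebesgue measure $|D|$, and put
\[\tau=\inf\{t\geq0:X_t\notin D\},\qquad P_tf(x)=\e_x(f(X_t);t<\tau),\qquad t_*=c|D|.\]
Then $(P_t)$ is a strongly continuous contraction semigroup on the complex space $L^2(D)$. We denote its generator by $A$ and its resolvent by $R(q)=(q-A)^{-1}$.

When the resolvent is compact, the spectrum $\Lambda$ of $-A$ is a discrete, possibly empty, subset of $\{\Re\lambda\geq0\}$. Let $(\lambda_n)$ list it with algebraic multiplicities. The Riesz projection $\Pi_\lambda$ at $\lambda\in\Lambda$ has finite rank $m(\lambda)$, the elements of its range are called root functions, and
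\begin{equation}\label{eq:res}
P_t\Pi_\lambda=\Res_{q=-\lambda}e^{qt}R(q)=e^{-\lambda t}\sum_{j<m(\lambda)}\frac{t^j}{j!}(A+\lambda)^j\Pi_\lambda .
\end{equation}
The statement that an identity containing $\sum^*_{\lambda\in\Lambda}$ \emph{holds for $t>t_*$} has the following meaning.
\begin{itemize}
\item If $t_*=0$, there is a set $\mathcal E\subset(0,\infty)$ of density zero, that is $|\mathcal E\cap(0,r)|=o(r)$, such that the identity holds for all $t>0$ with
\[\ssum_{\lambda\in\Lambda}=\lim_{r\to\infty,\,r\notin\mathcal E}\ \sum_{\lambda\in\Lambda,\,|\lambda|<r}.\]
\item If $t_*>0$, then for each $t_0>t_*$ there are finite sets $\Lambda_k\uparrow\Lambda$, closed under conjugation, such that the identity holds for all $t\geq t_0$ with $\sum^*=\lim_k\sum_{\lambda\in\Lambda_k}$.
\end{itemize}
The sets $\mathcal E$ and $\Lambda_k$ will not depend on the starting point or on the function being expanded.

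\section{The toolkit}\label{sec:toolkit}
\subsection{The basic idea}
In this section $(P_t)$ is any strongly continuous contraction semigroup on a separable complex $L^2$ space which maps real functions to real functions. We keep the above notation. The plan is to invert the Laplace transform $R(q)$ along a line $\Re q=p>0$ and to close the contour on the left, where a priori nothing is known about the size of $R(q)$.

Since $\Re\langle Ag,g\rangle\leq0$, for $q\in\C_+$ we have
\begin{equation}\label{eq:accretive}
R(q)+R(q)^*\geq2\Re(q)\,R(q)^*R(q)\geq0.
\end{equation}
Thus we may define $\ell(q)=\tr\big(R(q)+R(q)^*\big)\in[0,\infty]$. We show that if $\ell(p)$ is finite, then the resolvent to the left of the line is controlled by one scalar function of the form
\begin{equation}\label{eq:Theta}
\Theta(z)=e^{-bz}\prod_n\frac{1-z/\mu_n}{1+z/\overline\mu_n},\qquad b\geq0,\quad\mu_n\in\C_+,\quad\sum_n\Re\frac1{\mu_n}<\infty.
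\end{equation}
It is always understood that $(\mu_n)$ has no finite accumulation point and is symmetric under conjugation. Then $\Theta$ is meromorphic in $\C$, $|\Theta|\leq1$ in $\C_+$, $|\Theta|=1$ on the imaginary axis, and
\begin{equation}\label{eq:phase}
-\frac{\Theta'(\ii y)}{\Theta(\ii y)}=b+2\sum_n\Re\frac1{\mu_n-\ii y},\qquad y\in\R.
\end{equation}

\subsection{The resolvent in the left half-plane}
We use the following standard properties of determinants~\cite[Ch.\ 3 and 9]{simon_trace}. The Fredholm determinant $\det(I+B)$ is multiplicative and continuous in the trace norm. The regularized determinant is continuous in the Hilbert--Schmidt norm, and $\det_2(I+B)=\prod_j(1+\beta_j)e^{-\beta_j}$, where $\beta_j$ are the eigenvalues of~$B$.

\begin{prop}\label{prop:bound}
Suppose that $\ell(p)<\infty$ for some $p>0$. Then the resolvent is compact, and
\[\mu_n=p+\lambda_n,\qquad b=\ell(p)-2\sum_n\Re\frac1{\mu_n}\]
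define a function $\Theta$ as in~\eqref{eq:Theta}. It satisfies
\begin{equation}\label{eq:bound}
\|R(p-z)\|\leq\frac3{p\,|\Theta(z)|},\quad\Re z\geq0,\qquad\qquad-\frac{\Theta'(\ii y)}{\Theta(\ii y)}=\ell(p-\ii y),\quad y\in\R.
\end{equation}
\end{prop}
\begin{proof}
Put $G=R(p)$ and $K=(G+G^*)^{1/2}$. Both are Hilbert--Schmidt operators, see~\eqref{eq:accretive}. The eigenvalues of $G$ are $1/\mu_n$. Orthonormalizing the Jordan chains gives an orthonormal system with $\langle Ge_n,e_n\rangle=1/\mu_n$, and so $b\geq0$.

For $z=x+\ii y$ with $x>-p$ let
\[N=(I+zG^*)^{-1},\qquad S=I-zKNK.\]
The latter is Liv\v{s}ic's characteristic function. We have
\[\det S=\det(I-zK^2N)=\det\big((I-zG)(I+zG^*)^{-1}\big)=\frac{\det_2(I-zG)}{\det_2(I+zG^*)}\,e^{-z\ell(p)}=\Theta(z).\]
The third equality is clear for finite-rank compressions of $G$. It passes to the limit because these converge to $G$ in the Hilbert--Schmidt norm and their real parts converge in the trace norm. Next,
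\[I-S^*S=KN^*\big(\overline z(I+zG^*)+z(I+\overline zG)-|z|^2K^2\big)NK=2x\,KN^*NK.\]
For $x\geq0$ the eigenvalues of $S^*S$ therefore lie in $[0,1]$, and their product is $|\Theta(z)|^2$. Thus $S^*S\geq|\Theta(z)|^2I$. As $S-I$ is compact, $S$ is invertible when $\Theta(z)\neq0$, and $\|S^{-1}\|\leq1/|\Theta(z)|$.

From $G^*N=NG^*=R(p+\overline z)^*$ we get
\begin{equation}\label{eq:real}
R(p+\overline z)+R(p+\overline z)^*=N(K^2+2xG^*G)N^*=N^*(K^2+2xGG^*)N.
\end{equation}
For $x\geq0$ we have $\|R(p+\overline z)\|\leq1/p$, and hence $\|NK\|^2$ and $\|KN\|^2$ are at most $2/p$. The inverse of $I-zG=N^{-1}-zK^2$ is $N+zNKS^{-1}KN$. Consequently,
\[R(p-z)=G(I-zG)^{-1}=\frac{(I-zG)^{-1}-I}{z}=-G^*N+NKS^{-1}KN,\]
which gives the inequality in~\eqref{eq:bound}.

Finally, differentiate $\log|\Theta(z)|^2=\log\det(I-2xKN^*NK)$ with respect to $x$ at $x=0$. Since $\Theta'/\Theta$ is real on the axis, this gives $-\Theta'(\ii y)/\Theta(\ii y)=\tr(NK^2N^*)$, which is $\ell(p-\ii y)$ by~\eqref{eq:real}.
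\end{proof}

\subsection{Contours and summation}
Let $\Theta$ be as in~\eqref{eq:Theta}. Consider simple piecewise smooth arcs $\Gamma_k$ which join points $\pm\ii y_k$, $y_k>0$, through $\C_+$, are symmetric about the real axis and avoid the zeros of $\Theta$. We call the sequence \emph{$t$-admissible} if
\[\operatorname{dist}(0,\Gamma_k)\to\infty,\qquad\sup_k\int_{\Gamma_k}\Big|\frac{e^{-tz}}{\Theta(z)}\Big|\,|\D z|<\infty.\]
It is then admissible for all larger $t$ as well. The next lemma requires no separation or regularity of the zeros.

\begin{lemma}\label{lem:contour}
Let $\Theta$ be as in~\eqref{eq:Theta}.
\begin{itemize}
\item[(i)] If $t>\sup_y\big(-\Theta'(\ii y)/\Theta(\ii y)\big)$, then there is a $t$-admissible sequence.
\item[(ii)] If $b=0$ and $\#\{n:|\mu_n|\leq r\}=o(r)$, then there is a set $\mathcal E$ of density zero, containing all $r$ within distance $1$ of some $|\mu_n|$, with the following property. For any $r_k\to\infty$ outside $\mathcal E$ the half-circles $|z|=r_k$ are $t$-admissible for every $t>0$.
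\end{itemize}
\end{lemma}

Given $p$ and the arcs, let $\Lambda_k$ consist of those $\lambda$ for which $p+\lambda$ is a zero of $\Theta$ enclosed by $\Gamma_k$ and the imaginary axis. In case~(i) we pass to a subsequence to make these sets increasing. In case~(ii) we always take $p=1$, so that $|1+\lambda|<r_k$ is equivalent to $|\lambda|<r_k$. This produces the two groupings in Section~\ref{sec:killed}.

\begin{thm}\label{thm:abstract}
Suppose that $\ell$ is finite on $\C_+$ and that
\begin{equation}\label{eq:H}
\limsup_{p\to\infty}\ \sup_{y\in\R}\ \ell(p+\ii y)\leq t_*
\end{equation}
for some $t_*\in[0,\infty)$. Then for every $f$ we have $P_tf=\sum^*_{\lambda\in\Lambda}P_t\Pi_\lambda f$ for $t>t_*$, with convergence in norm. If $t_*=0$, then the root functions span a dense subspace and
\begin{equation}\label{eq:trace}
\ell(q)=2\sum_n\Re\frac1{q+\lambda_n},\qquad q\in\C_+.
\end{equation}
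\end{thm}
\begin{proof}
\emph{Choice of the arcs.} If $t_0>t_*>0$, take $p$ with $\sup_y\ell(p+\ii y)<t_0$. By Proposition~\ref{prop:bound} and Lemma~\ref{lem:contour}(i) there is a $t_0$-admissible sequence.

Let $t_*=0$, and write $b(p)$ for the constant in Proposition~\ref{prop:bound}. By~\eqref{eq:phase} and~\eqref{eq:bound},
\[\ell(q)-2\sum_n\Re\frac1{q+\lambda_n}=b(\Re q),\qquad q\in\C_+.\]
Both terms on the left are convergent series of non-negative harmonic functions, so they are harmonic by Harnack's theorem. Hence $b(\cdot)$ is affine. But $0\leq b(p)\leq\ell(p)\to0$ as $p\to\infty$, so that $b\equiv0$ and~\eqref{eq:trace} holds. If $|\lambda_n|\leq r$ then $\Re(r+\lambda_n)^{-1}\geq1/(4r)$, and so the number of such $n$ is at most $2r\ell(r)=o(r)$. Thus Lemma~\ref{lem:contour}(ii) applies with $p=1$.

\emph{Convergence.} Let $\Gamma_k$ be $t$-admissible. By~\eqref{eq:res} and the residue theorem,
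\[\sum_{\lambda\in\Lambda_k}P_t\Pi_\lambda=\frac1{2\pi\ii}\int_{p-\ii y_k}^{p+\ii y_k}e^{qt}R(q)\D q+\frac1{2\pi\ii}\int_{p-\Gamma_k}e^{qt}R(q)\D q=V_k+C_k.\]
Admissibility and~\eqref{eq:bound} give $\sup_k\|C_k\|<\infty$. For $f$ in the domain of $A$ we have $R(q)f=(f+R(q)Af)/q$. The additional factor $1/|q|$, together with $|\Theta|\leq 1$, shows that $C_kf\to0$. By density this holds for every $f$. The same argument shows that $R(p+\ii y)f\to0$ as $|y|\to\infty$. Integrating by parts we obtain
\[V_kf=o(1)+\frac1{2\pi t}\int_{-y_k}^{y_k}e^{(p+\ii y)t}R(p+\ii y)^2f\,\D y.\]
Plancherel's theorem gives $\int_\R\|R(p+\ii y)f\|^2\D y\leq\pi\|f\|^2/p$, and likewise for the adjoint. By the Cauchy--Schwarz inequality $\langle R(p+\ii y)^2f,g\rangle$ is integrable in $y$ for each $g$, and for a bounded interval $J$
\[\Big\|\int_Je^{\ii yt}R(p+\ii y)^2f\,\D y\Big\|^2\leq\frac\pi p\int_J\|R(p+\ii y)f\|^2\D y.\]
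Hence $V_kf$ converges in norm. Since $\langle R(q)^2f,g\rangle$ is the Laplace transform of the continuous function $s\langle P_sf,g\rangle$, Fourier inversion identifies the limit as $P_tf$.

If $t_*=0$, then $P_tf$ lies in the closed span of the root functions for all $t>0$, and so does $f$.
\end{proof}

For pointwise formulas we need a scalar version of the above argument.
\begin{lemma}\label{lem:scalar}
Let $p,t>0$ and let $\Gamma_k$ be $t$-admissible for $\Theta$. Let $F$ be bounded and monotone on $[0,\infty)$, with Laplace transform $\widehat F$ extending meromorphically to $\C$. Suppose that $H(z)=\Theta(z)\widehat F(p-z)$ is analytic for $\Re z\geq0$ and is $O(e^{\epsilon|z|})$ there for every $\epsilon>0$. Then
\[\sum_{\lambda\in\Lambda_k}\Res_{q=-\lambda}e^{qt}\widehat F(q)\to\frac{F(t-)+F(t+)}2.\]
\end{lemma}
\begin{proof}
By the Riemann--Lebesgue lemma $H(\ii y)\to0$ as $|y|\to\infty$, and by the Phragm\'en--Lindel\"of theorem $H$ is bounded in $\C_+$. So it is the Poisson integral of its boundary values, and it tends to zero uniformly as $|z|\to\infty$. By admissibility the integral of $e^{qt}\widehat F(q)$ over $p-\Gamma_k$ tends to zero. The vertical segment gives the stated limit by the Dirichlet--Jordan inversion theorem~\cite[Ch.\ II, Thm.\ 7.3]{widder}.
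\end{proof}

\section{The killed process and first exit}\label{sec:general}
We return to the L\'evy process $X$ and the set $D$, and prove our main result.
\begin{thm}\label{thm:main}
Assume~\eqref{eq:K}. Then the resolvent of the killed process is compact, and for every $f\in L^2(D)$
\begin{equation}\label{eq:main}
P_tf=\ssum_{\lambda\in\Lambda}e^{-\lambda t}\sum_{j<m(\lambda)}\frac{t^j}{j!}(A+\lambda)^j\Pi_\lambda f,\qquad t>t_*=c|D|,
\end{equation}
with convergence in $L^2(D)$.

If $X$ has unbounded variation, then~\eqref{eq:main} holds for all $t>0$, the root functions span a dense subspace of $L^2(D)$, and
\begin{equation}\label{eq:weyl}
\sum_n\Re\frac1{q+\lambda_n}\sim\frac{|D|}{2\pi}\int_\R\Re\frac1{q+\Psi(\xi)}\D\xi,\qquad q\to\infty.
\end{equation}
\end{thm}
\begin{proof}
Let $\mathcal D_k$ be the set of half-open dyadic intervals of length $2^{-k}$ contained in $D$, and put $e_J=|J|^{-1/2}1_J$. The spans of $(e_J)_{J\in\mathcal D_k}$ increase to a dense subspace. Since $R(q)+R(q)^*\geq0$, it follows that
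\begin{equation}\label{eq:dyadic}
\ell(q)=\lim_{k\to\infty}\sum_{J\in\mathcal D_k}2\Re\langle R(q)e_J,e_J\rangle .
\end{equation}
Write $U_pf(x)=\int f(x+y)U_p(\D y)$ for the resolvent of the unkilled process. The function $\langle P_se_J,e_J\rangle$ is non-negative, and it can only increase if the killing is removed. Using this and the bound $|\widehat e_J|^2\leq|J|$ on the Fourier transform, we find for $p=\Re q>0$ that
\[\Re\langle R(q)e_J,e_J\rangle\leq\langle U_pe_J,e_J\rangle=\frac1{2\pi}\int_\R|\widehat e_J(\xi)|^2\,\Re\frac1{p+\Psi(\xi)}\D\xi\leq\frac{|J|\kappa(p)}2.\]
Therefore
\begin{equation}\label{eq:key}
\ell(q)\leq|D|\,\kappa(\Re q),\qquad q\in\C_+.
\end{equation}
By Lemma~\ref{lem:kappa} condition~\eqref{eq:H} holds with $t_*=c|D|$, and Theorem~\ref{thm:abstract} gives everything apart from~\eqref{eq:weyl}.

In the u.v.\ case $U_q1_J\leq u_q(0)|J|$ for $q>0$. The strong Markov property at $\tau$ gives $R(q)1_J(x)=U_q1_J(x)-\e_x\big(e^{-q\tau}U_q1_J(X_\tau)\big)$, and so
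\[\langle R(q)e_J,e_J\rangle\geq|J|\min_{|y|\leq|J|}u_q(y)-u_q(0)\int_J\e_xe^{-q\tau}\D x.\]
By continuity of $u_q$ we get $\ell(q)\geq\kappa(q)\int_D(1-\e_xe^{-q\tau})\D x$. The integral tends to $|D|$ because $\tau>0$ a.s. Now~\eqref{eq:weyl} follows from~\eqref{eq:trace} and~\eqref{eq:key}.
\end{proof}

Relation~\eqref{eq:weyl} is a form of Weyl's law: it compares the eigenvalues with the numbers $\Psi(2\pi n/|D|)$, $n\in\mathbb Z$.

The joint law of the exit time and position has an expansion at every starting point. To state it we must choose versions of the root functions. Since $|p+\Psi|^{-2}\leq p^{-1}\Re(p+\Psi)^{-1}$, the measure $U_p$ has a square integrable density. So for each $x\in D$
\[\rho_x(f)=\e_x\int_0^\tau e^{-ps}f(X_s)\D s\]
is a bounded functional on $L^2(D)$. For $\phi$ in the domain of $A$ we use the version $\phi(x)=\rho_x((p-A)\phi)$, which does not depend on $p$ by the resolvent equation.

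\begin{thm}\label{thm:exitlaw}
Assume~\eqref{eq:K}. Let $g\geq0$ be a bounded Borel function and $h(x)=\e_xg(X_\tau)$. Then for every $x\in D$
\[\e_x(g(X_\tau);\tau>t)+\tfrac12\e_x(g(X_\tau);\tau=t)=\ssum_{\lambda\in\Lambda}P_t\Pi_\lambda h(x),\qquad t>t_*.\]
The term indexed by $\lambda$ is the residue at $q=-\lambda$ of the meromorphic continuation of $e^{qt}q^{-1}\e_x\big((1-e^{-q\tau})g(X_\tau)\big)$.
\end{thm}
\begin{proof}
The function $F(s)=P_sh(x)=\e_x(g(X_\tau);\tau>s)$ is bounded and non-increasing, and $\widehat F(q)=q^{-1}\e_x((1-e^{-q\tau})g(X_\tau))$. Take $p,\Theta$ and $\Gamma_k$ as in the proof of Theorem~\ref{thm:abstract}. The resolvent equation gives
\[\widehat F(q)=\rho_x\big(h+(p-q)R(q)h\big),\qquad q\in\C_+.\]
This continues $\widehat F$ meromorphically to $\C$, and $\Theta(z)\widehat F(p-z)=O(1+|z|)$ for $\Re z\geq0$ by~\eqref{eq:bound}. Thus Lemma~\ref{lem:scalar} applies. Since $(p-q)R(q)=(p-A)R(q)-I$, the residue of $e^{qt}\widehat F(q)$ at $-\lambda$ is $\rho_x((p-A)P_t\Pi_\lambda h)=P_t\Pi_\lambda h(x)$.
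\end{proof}

The method also covers Markov modulation. Let $(X,M)$ be a Markov additive process, where $M$ is a finite irreducible chain with stationary law $\varpi$. In phase $j$ the level evolves as a L\'evy process with exponent $\Psi_j$, and it may jump at phase changes.
\begin{cor}
Suppose that each $\Psi_j$ satisfies~\eqref{eq:K}, with the corresponding constant $c_j$. Then the semigroup of $(X,M)$ killed when $X$ leaves $D$ satisfies~\eqref{eq:main} with $t_*=|D|\sum_jc_j$. If $t_*=0$, then its root functions span a dense subspace.
\end{cor}
\begin{proof}
The product of Lebesgue measure and $\varpi$ is invariant for $(X,M)$, so the killed semigroup is contractive on the corresponding $L^2$ space. Let $\mat B$ be the diagonal matrix with entries $1/(p+\Psi_j(\xi))$. The matrix of $p$-potential measures has Fourier transform $\mat U=(\mat B^{-1}-\mat Q)^{-1}$, where $\mat Q=\mat Q(\xi)$ is bounded and accounts for the phase changes. The entries of $\mat U$ are bounded by $1/p$, and $\mat U=\mat B+\mat B(\mat Q+\mat Q\mat U\mat Q)\mat B$. Hence
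\[\Re\mat U_{jj}\leq\Re\mat B_{jj}+C(1+p^{-1})|\mat B_{jj}|^2\leq\big(1+C(p^{-1}+p^{-2})\big)\Re\mat B_{jj}.\]
The proof of~\eqref{eq:key}, applied to the indicators of $J\times\{j\}$, now gives the assumptions of Theorem~\ref{thm:abstract}.
\end{proof}

\section{The zeros of the scale function and two-sided exit}\label{sec:W}
In this and the next two sections $X$ is spectrally-negative, that is, it has no positive jumps and its paths are not non-increasing. Then~\eqref{eq:K} is automatic. Let $\psi(\theta)=\log\e e^{\theta X_1}$, and let $\Phi(q)$ be the largest root of $\psi(\cdot)=q$ for $q\geq0$. We recall some facts from~\cite{bertoin97,BI,kkr}. The scale function is zero on $(-\infty,0)$ and continuous on $[0,\infty)$, with $W_q(0)=c=\lim_{q\to\infty}\Phi(q)/q$. It is entire in $q$, and
\begin{equation}\label{eq:W}
W_q=\sum_{k\geq0}q^kW_0^{*(k+1)},\qquad\int_0^\infty e^{-\zeta x}W_q(x)\D x=\frac1{\psi(\zeta)-q},\quad\Re\zeta>\Phi(|q|).
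\end{equation}
In particular, $W_q=W_0+qW_0*W_q$ and $\partial_qW_q=W_q*W_q$. Moreover, $W_0(x)>0$ for $x>0$. The second scale function is
\[Z_q(\theta,x)=e^{\theta x}\Big(1-(\psi(\theta)-q)\int_0^xe^{-\theta y}W_q(y)\D y\Big),\qquad\theta\geq0.\]
Take $D=(0,a)$. For $x\in D$ we have $\tau=\tau_a^+\wedge\tau_0^-$ a.s., where $\tau_a^+$ and $\tau_0^-$ are the first passage times above $a$ and below $0$. In addition to~\eqref{eq:exit}, for $q\geq0$
\begin{equation}\label{eq:down}
\e_x\big(e^{-q\tau_0^-+\theta X_{\tau_0^-}};\tau_0^-<\tau_a^+\big)=Z_q(\theta,x)-W_q(x)Z_q(\theta,a)/W_q(a),
\end{equation}
and $R(q)$ is the integral operator with kernel
\begin{equation}\label{eq:kernel}
r_q(x,y)=W_q(x)W_q(a-y)/W_q(a)-W_q(x-y).
\end{equation}

From now on an atom of a passage time at $t$ is counted with weight $1/2$, as in Theorem~\ref{thm:exitlaw}. For $\tau$ this matters only when $X$ is a compound Poisson process with drift, since otherwise $X_t$ has no atoms~\cite[Thm.\ 27.4]{sato}.

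\begin{thm}\label{thm:W}
The set $-\Lambda$ is the set of zeros of $q\mapsto W_q(a)$. The multiplicity $m(\lambda)$ is the order of the zero, and the root functions are spanned by $\partial_q^jW_q(\cdot)|_{q=-\lambda}$, $j<m(\lambda)$. For $x\in(0,a)$, $\theta\geq0$ and $t>t_*=ca$ we have
\begin{align*}
\p_x(t<\tau_a^+<\tau_0^-)&=-\ssum_{\lambda\in\Lambda}\Res_{q=-\lambda}\frac{e^{qt}W_q(x)}{qW_q(a)},\\
\e_x\big(e^{\theta X_{\tau_0^-}};t<\tau_0^-<\tau_a^+\big)&=\ssum_{\lambda\in\Lambda}\Res_{q=-\lambda}\frac{e^{qt}W_q(x)Z_q(\theta,a)}{qW_q(a)},\\
\e_x(f(X_t);t<\tau)&=\ssum_{\lambda\in\Lambda}\Res_{q=-\lambda}\frac{e^{qt}W_q(x)}{W_q(a)}\int_0^aW_q(a-y)f(y)\D y,
\end{align*}
where the last series converges in $L^2(0,a)$ for every $f\in L^2(0,a)$.

In the u.v.\ case there is the product formula
\begin{equation}\label{eq:product}
W_q(a)=W_0(a)\prod_n\Big(1+\frac q{\lambda_n}\Big),\qquad q\in\C,
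\end{equation}
which converges absolutely once conjugate factors are paired.
\end{thm}
\begin{proof}
Formula~\eqref{eq:kernel} extends to $q\in\C$ as an identity of meromorphic operator functions. The function $W_q$ does not vanish identically on $(0,a)$, since otherwise $W_0=W_q-qW_0*W_q$ would vanish too. So the poles of $R$ are the zeros of $W_q(a)$, with the same orders. At a zero of order $m$ the range of the residue $\Pi_\lambda$ lies in the span of the $m$ stated functions. The rank of $\Pi_\lambda$ is at least the order of the pole, and the first claim follows.

Note that $0\notin\Lambda$. The first two series are now obtained from Theorem~\ref{thm:exitlaw}, \eqref{eq:exit} and~\eqref{eq:down}, and the third from Theorem~\ref{thm:main} and~\eqref{eq:kernel}.

In the u.v.\ case the kernel $r_q$ is continuous. For $q>0$ we get from~\eqref{eq:trace} and~\eqref{eq:dyadic} that
\[\sum_n\Re\frac1{q+\lambda_n}=\int_0^ar_q(x,x)\D x=\frac{W_q*W_q(a)}{W_q(a)}=\partial_q\log W_q(a).\]
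Integration gives $W_q(a)=W_0(a)\prod_n|1+q/\lambda_n|$ for $q>0$. Finiteness of $\sum_n(1+\Re\lambda_n)/|1+\lambda_n|^2$ implies that of $\sum_n\Re(1/\lambda_n)$ and $\sum_n|\lambda_n|^{-2}$. So the paired product is entire, and~\eqref{eq:product} follows.
\end{proof}

\begin{rem}\rm
Each partial sum above is an ME function $\mat\alpha e^{\mat Tt}\mat v$, not necessarily positive, where the real matrix $\mat T$ represents $A$ on the span of the retained root functions. In terms of the matrix scale function of~\cite{BI}, it satisfies $W_{\mat T}(a)=\mat 0$. Thus an ME horizon is handled by inverting that matrix function, and a deterministic horizon by finding its roots.
\end{rem}

\section{The second scale function and reflection}\label{sec:Z}
Let $L_t=-(0\wedge\inf_{s\leq t}X_s)$ be the capital injected to keep $X$ non-negative, and let $\eta_a$ be the first passage time of $X+L$ above $a$. It is known, see~\cite[Sec.\ 5]{BI} and references therein, that
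\begin{equation}\label{eq:Zratio}
\e_xe^{-q\eta_a-\theta L_{\eta_a}}=Z_q(\theta,x)/Z_q(\theta,a),\qquad q,\theta\geq0,\ x\in[0,a].
\end{equation}
We also need the fact~\cite[Cor.\ 8.9]{kyprianou} that for $q>0$ the measure $U_q$ has the density
\begin{equation}\label{eq:u}
u_q(x)=\Phi'(q)e^{-\Phi(q)x}-W_q(-x).
\end{equation}
Together with~\eqref{eq:W} it gives, uniformly in $y\in[0,a]$,
\begin{equation}\label{eq:type}
|W_q(y)|\leq W_{|q|}(y)\leq\Phi'(|q|)e^{a\Phi(|q|)}\leq e^{(ca+o(1))|q|},\qquad|q|\to\infty.
\end{equation}

\begin{thm}\label{thm:Z}
Fix $a>0$ and $\theta\geq0$, and let $-\Lambda$ now be the set of zeros of $q\mapsto Z_q(\theta,a)$. Then for $x\in[0,a]$ and $t>t_*=ca$
\[\e_x\big(e^{-\theta L_{\eta_a}};\eta_a>t\big)=-\ssum_{\lambda\in\Lambda}\Res_{q=-\lambda}\frac{e^{qt}Z_q(\theta,x)}{qZ_q(\theta,a)}.\]
\end{thm}
\begin{proof}
Put $E(q)=Z_q(\theta,a)$. By~\eqref{eq:Zratio} and analytic continuation, $E(q)\,\e_0e^{-q\eta_a-\theta L_{\eta_a}}=1$ for $\Re q\geq0$. We need three bounds.

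(a) Under $\p_0$ we have $\eta_a\geq ca$, and so $|E(q)|\geq e^{ca\Re q}$ for $\Re q\geq0$.

(b) Under $\p_0$ the process $y\mapsto(\eta_y,L_{\eta_y})$ starts at zero and has independent increments. It is continuous in probability by~\eqref{eq:Zratio}. Its value at $a$ is therefore infinitely divisible, and $\log E$ is a Bernstein function. Hence $|(E'/E)(p+\ii y)|\leq(E'/E)(p)$. By concavity and~\eqref{eq:type} the right side tends to a limit not exceeding $ca$ as $p\to\infty$.

(c) For all $p,\epsilon>0$ and $x\in[0,a]$ we have $Z_q(\theta,x)=O(e^{\epsilon|q|})$ in the half-plane $\Re q\leq p$. In the u.v.\ case this follows from~\eqref{eq:type}. In the b.v.\ case $\psi(\zeta)=d\zeta+o(|\zeta|)$ as $|\zeta|\to\infty$ in $\C_+$. If $\Re q\leq p$, $\Re\zeta\geq\epsilon|q|$ and $|q|$ is large, then
\[|d\zeta-q|\geq\max\big(d\epsilon|q|-p,\ d|\zeta|-|q|\big)\geq\delta|\zeta|\]
for some $\delta>0$ depending only on $d$ and $\epsilon$. Thus the transform in~\eqref{eq:W} extends analytically to $\Re\zeta\geq\epsilon|q|$, where it is bounded by $2/(\delta|\zeta|)$. The Paley--Wiener theorem gives $\int_0^\infty e^{-2\epsilon|q|y}|W_q(y)|^2\D y=O(1)$. Since $\epsilon$ is arbitrary, (c) follows from the definition of $Z_q$.

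For $p>0$ define
\[\Theta(z)=e^{caz}E(p-z)/E(p+z).\]
By (a) and (c) it is analytic and $O(e^{\epsilon|z|})$ for $\Re z\geq0$. It has modulus one on the imaginary axis because $E$ is real on $\R$. So $|\Theta|\leq1$ in $\C_+$ by the Phragm\'en--Lindel\"of theorem. As $\Theta(0)=1$, the canonical factorization in a half-plane~\cite[Lect.\ 14]{levin} shows that $\Theta$ has the form~\eqref{eq:Theta}, with zeros $p+\Lambda$. By (b),
\[-\Theta'(\ii y)/\Theta(\ii y)=2\Re(E'/E)(p+\ii y)-ca\leq ca+o(1),\qquad p\to\infty,\]
uniformly in $y$. In the b.v.\ case Lemma~\ref{lem:contour}(i) therefore applies to any $t_0>ca$ once $p$ is large.

In the u.v.\ case take $p=1$. By~\eqref{eq:type} the function $E$ has exponential type zero. So it has $o(r)$ zeros in $|q|\leq r$ by Jensen's formula, and its indicator vanishes identically~\cite[Lect.\ 8]{levin}. The inequality $|E(1-s)|\leq e^{-bs}E(1+s)$, $s>0$, then forces $b=0$, and Lemma~\ref{lem:contour}(ii) applies.

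Finally, let $F(s)=\e_x(e^{-\theta L_{\eta_a}};\eta_a>s)$. By~\eqref{eq:Zratio},
\[\widehat F(q)=\frac1q\Big(\frac{Z_0(\theta,x)}{E(0)}-\frac{Z_q(\theta,x)}{E(q)}\Big).\]
The function $E\widehat F$ is entire and satisfies the bound in (c). By (a) the assumption of Lemma~\ref{lem:scalar} holds, and the result follows.
\end{proof}

\section{The inverse problem}\label{sec:inverse}
We return to the spectrum $\Lambda$ of Section~\ref{sec:W}. It cannot distinguish between jumps of size at least $a$, since all of them kill the process. It is also unchanged if the semigroup is conjugated by an exponential function. We show that in the u.v.\ case nothing else is lost. Uniqueness from a single spectrum is known for convolution perturbations of a fixed differential or fractional operator~\cite{buterin,ignatyev}; here no leading part is prescribed. The use of an exponentially small error term follows Simon's local Borg--Marchenko theorem~\cite{simon}.

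\begin{thm}\label{thm:inverse}
Let $X$ and $\widetilde X$ be spectrally-negative processes of unbounded variation. They have the same spectrum on $(0,a)$, including multiplicities, if and only if there is $\gamma\in\R$ such that
\begin{equation}\label{eq:esscher}
\widetilde P_tf(x)=\e_x\big(e^{\gamma(X_t-x)}f(X_t);t<\tau\big)\quad\text{a.e.},\qquad t\geq0,\ f\in L^2(0,a).
\end{equation}
\end{thm}
\begin{proof}
Under~\eqref{eq:esscher} the generators are similar, so the spectra agree. Conversely, if the spectra agree then~\eqref{eq:product} gives $\widetilde W_q(a)=e^{-\gamma a}W_q(a)$ for some $\gamma\in\R$ and all $q$. From~\eqref{eq:u} and $0\leq u_q(-a)\leq u_q(0)=\Phi'(q)$ we get
\[a\int_1^qW_s(a)\D s=e^{a\Phi(q)}+O(\Phi(q)),\qquad q\to\infty,\]
and similarly for $\widetilde X$. Taking logarithms we find first that $\widetilde\Phi(q)-\Phi(q)\to-\gamma$, and then that
\[\widetilde\Phi(q)=\Phi(q)-\gamma+O\big(\Phi(q)e^{-a\Phi(q)}\big).\]
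Put $q=\psi(\theta+\gamma)$ and apply $\widetilde\psi$ to both sides. Since $\widetilde\psi'(\theta)=O(\theta)$, this yields
\begin{equation}\label{eq:close}
\psi(\theta+\gamma)=\widetilde\psi(\theta)+O(\theta^2e^{-a\theta}),\qquad\theta\to\infty.
\end{equation}

Fix $q\geq0$ and let $v(x)=\widetilde W_q(x)-e^{-\gamma x}W_q(x)$. Both exponents grow at least linearly, so by~\eqref{eq:W} and~\eqref{eq:close} the Laplace transform of $v$ is $O(e^{-a\theta})$. The same is true of $\int_a^\infty e^{-\theta x}v(x)\D x$. Thus $\int_0^ae^{\theta(a-x)}v(x)\D x$ is bounded for $\theta\geq0$. This is an entire function of exponential type, and it is also bounded for $\Re\theta\leq0$. By the Phragm\'en--Lindel\"of theorem in the two remaining quadrants it is constant, and letting $\theta\to-\infty$ shows that it is zero. Hence $v=0$ on $[0,a]$. Now~\eqref{eq:kernel} gives $\widetilde r_q(x,y)=e^{\gamma(y-x)}r_q(x,y)$ for all $q\geq0$, which is~\eqref{eq:esscher}.
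\end{proof}
By Dynkin's formula $A$ agrees on $C_c^\infty(0,a)$ with the L\'evy generator of $X$. So~\eqref{eq:esscher} implies that the Gaussian coefficients coincide and that the L\'evy measures satisfy $\widetilde\nu(\D y)=e^{\gamma y}\nu(\D y)$ on $(-a,0)$.

\section{Examples}
\subsection{Unbounded variation}
For $\psi(\theta)=\theta^2$ we have $W_q(x)=\sinh(x\sqrt q)/\sqrt q$ and $\lambda_n=\pi^2n^2/a^2$. Theorem~\ref{thm:W} reduces to the classical formula
\[\p_x(t<\tau_a^+<\tau_0^-)=\sum_{n\geq1}\frac{2(-1)^{n+1}}{\pi n}\sin\Big(\frac{\pi nx}a\Big)e^{-\pi^2n^2t/a^2}.\]
No other spectrally-negative process $\widetilde X$ of unbounded variation has this spectrum. Indeed, $\widetilde\nu$ would be carried by $(-\infty,-a]$, so that $\widetilde\psi(\theta)=\theta^2+\beta\theta-\widetilde\nu(\R)+o(1)$ for some $\beta$. Comparison with~\eqref{eq:close} gives $\beta=2\gamma$ and $\gamma^2=-\widetilde\nu(\R)$, and so all three quantities vanish.

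The completely asymmetric Cauchy process has $\psi(\theta)=\theta\log\theta$ and $\Psi(\xi)=\pi|\xi|/2-\ii\xi\log|\xi|$. The sector condition $|\Im\Psi|\leq C(1+\Re\Psi)$ fails. Nevertheless, the expansions hold for all $t>0$, and they continue to hold when an arbitrary independent spectrally-negative process is added.

\subsection{Bounded variation and the threshold}\label{sec:sharp}
Let $X$ be a subordinator with drift $d>0$ and $D=(0,a)$. Then $P_t=0$ for $t\geq a/d$, so $\Lambda$ is empty, while $P_t\neq0$ for $t<a/d$. Thus the threshold $t_*$ in Theorem~\ref{thm:main} cannot be lowered.

Next, consider the Cram\'er--Lundberg process with unit claims, $\psi(\theta)=\theta-1+e^{-\theta}$. Here
\[W_q(a)=\sum_{0\leq k\leq a}\frac{(k-a)^k}{k!}e^{(q+1)(a-k)}.\]
For $a<1$ there are no zeros, so the threshold is also attained by a non-monotone process, and completeness fails. For $1<a<2$ the eigenvalues are $1-\log(a-1)+2\pi\ii n$, $n\in\mathbb Z$. They lie on a vertical line, so no term dominates at large times. The expansions are then damped Fourier series in $t$, which explains the weight $1/2$ given to atoms.

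\section{Processes which do not hit points: an open problem}
Condition~\eqref{eq:K} cannot simply be dropped. Take a driftless subordinator with infinite L\'evy measure and Laplace exponent $\phi$, and let $D=(0,a)$. Then $\|P_t\|\leq\p(X_t<a)\leq e^{\theta a-t\phi(\theta)}$ for every $\theta>0$. Since $\phi$ is unbounded, the spectrum is empty. But $P_t\neq0$ for all $t$, and so the expansion fails at every time.

On the other hand, symmetric stable processes of index at most one violate~\eqref{eq:K} and do have an expansion. We do not know whether the root functions on an interval are complete for every L\'evy process of unbounded variation whose killed resolvent is compact. Nor do we know whether the grouping of terms can be omitted under~\eqref{eq:K} in the u.v.\ case.

\appendix
\section{Remaining proofs}
\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
In the u.v.\ case the continuous function $(u_q(x)+u_q(-x))/2$ has the integrable Fourier transform $\Re(q+\Psi)^{-1}$, so inversion at $0$ gives $2u_q(0)=\kappa(q)$. The resolvent equation reads $u_q=u_1-(q-1)U_q*u_1$. Since $qU_q\to\delta_0$ weakly and $u_1$ is bounded and continuous, $u_q(0)\to0$.

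In the b.v.\ case $\Psi(\xi)=-\ii d\xi+o(|\xi|)$, and
\[\pi\kappa(q)=\int_\R\frac{\Re\Psi(\xi)}{|q+\Psi(\xi)|^2}\D\xi+\int_\R\frac{\D s}{|1+\Psi(qs)/q|^2}.\]
The first integral is finite for $q=1$ and decreases to $0$. The second integrand tends to $1/(1+d^2s^2)$. It is at most $1$, and at most $4/(d^2s^2)$ for $|s|\geq1$ and large $q$. So the second integral tends to $\pi/|d|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contour}]
Write $x=\Re z$, $u=\Re\mu$ and $u_n=\Re\mu_n$, and let $C$ denote absolute constants. For $z\in\C_+$ we have $-\log|\Theta(z)|=bx+\sum_ng(z,\mu_n)$, where
\begin{equation}\label{eq:green}
g(z,\mu)=\frac12\log\Big(1+\frac{4xu}{|z-\mu|^2}\Big)\leq\frac{2xu}{|z-\mu|^2}.
\end{equation}
Recall that $\sum_nu_n/|\mu_n|^2<\infty$.

\emph{Part} (i). Let $\beta<t$ be the supremum in the statement, so that $b\leq\beta$ by~\eqref{eq:phase}. Put $\epsilon=(t-\beta)/2$, and fix $\delta\in(0,1)$ with $3\delta\sqrt{3t/\epsilon}<1$. For each large $r$ we build an arc from a vertical segment and two curves joining it to the imaginary axis.

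\emph{The vertical segment.} Let $x\in[\delta r/2,\delta r]$ and $|\Im z|\leq4r$. If $|\mu|>10r$, then $|z-\mu|\geq|\mu|/2$ and $g(z,\mu)\leq8ru/|\mu|^2$. These zeros contribute $o(r)$ in total. For the others use $g(z,\mu)\leq\log|(x+u)/(x-u)|$. The average of this bound over $x\in[\delta r/2,\delta r]$ is at most $Cu/(\delta r)$: the bound itself is at most $8u/(\delta r)$ when $u\leq\delta r/4$, and its average is bounded otherwise. By dominated convergence $\sum_{|\mu_n|\leq10r}u_n=o(r^2)$. So there is $x_r\in[\delta r/2,\delta r]$ with
\[-\log|\Theta(x_r+\ii y)|\leq bx_r+o(r),\qquad|y|\leq4r.\]
The integral of $|e^{-tz}/\Theta(z)|$ over this segment is at most $8re^{-(t-b)\delta r/2+o(r)}$, which tends to zero.

\emph{The joining curve.} Let $Q=\{0<\Re z<x_r,\ r<\Im z<4r\}$ and
\[h(z)=(t-\epsilon)\Re z+\log|\Theta(z)|,\qquad w(z)=t-\epsilon+\Theta'(z)/\Theta(z).\]
Locally, away from the zeros of $\Theta$, the function $h$ is the real part of a primitive of $w$. On the imaginary axis $h=0$ and $w\geq\epsilon$, and in $\C_+$ we have $h(z)\leq t\Re z$. For $y\in(2r,3r)$ let $z(s,y)$ solve
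\[\partial_sz=1/w(z),\qquad z(0,y)=\ii y.\]
The solution enters $Q$. Let $s(y)$ be its lifetime in $Q$ with the zeros and poles of $w$ removed. Along the solution $h(z(s,y))=s$. Hence $\Re z\geq s/t$, so that $s(y)\leq t\delta r$. Moreover, the solution stays away from the poles of $w$, where $h=-\infty$.

Its speed is bounded away from the finitely many zeros of $w$ in $\overline Q$. So as $s\uparrow s(y)$ it converges either to such a zero or to a point on the top, bottom or right side of $Q$. Near a zero of order $m$ a primitive of $w$ equals $\zeta^{m+1}$ in a local coordinate $\zeta$, and so at most $m+1$ solutions end there. We discard these finitely many~$y$.

The map $(s,y)\mapsto z(s,y)$ is injective, because $h(z)$ determines $s$ and solutions of the differential equation are unique. A primitive $V$ of $w$, continued along a solution, satisfies $V(z(s,y))=V(\ii y)+s$. Thus $\partial_yz=\ii w(\ii y)\partial_sz$, and the Jacobian equals $w(\ii y)|\partial_sz|^2\geq\epsilon|\partial_sz|^2$. For any Borel function $\phi\geq0$ we obtain
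\begin{equation}\label{eq:area}
\int_{2r}^{3r}\int_0^{s(y)}\phi(\Re z)\,|\partial_sz|^2\,\D s\,\D y\leq\frac{3r}\epsilon\int_0^{\delta r}\phi(x)\D x.
\end{equation}

Let $J_1(y)$ be the length of the curve started at $\ii y$, and let $J_2(y)$ be the integral of $|e^{-tz}/\Theta(z)|$ along it:
\[J_1(y)=\int_0^{s(y)}|\partial_sz|\,\D s,\qquad J_2(y)=\int_0^{s(y)}e^{-s}e^{-\epsilon\Re z}|\partial_sz|\,\D s.\]
The Cauchy--Schwarz inequality and~\eqref{eq:area}, with $\phi=1$ and $\phi(x)=e^{-2\epsilon x}$, give
\[\int_{2r}^{3r}J_1(y)\D y\leq\sqrt{t\delta r^2}\sqrt{\frac{3\delta r^2}\epsilon}=\delta r^2\sqrt{\frac{3t}\epsilon},\qquad\int_{2r}^{3r}J_2(y)\D y\leq\sqrt{\frac r2}\sqrt{\frac{3r}{2\epsilon^2}}\leq\frac r\epsilon.\]
By Markov's inequality there is $y$ with $J_1(y)\leq3\delta r\sqrt{3t/\epsilon}<r$ and $J_2(y)\leq3/\epsilon$. This curve is too short to reach the top or the bottom of $Q$, so it ends on the line $\Re z=x_r$. Together with its mirror image and the segment between their endpoints it forms a simple arc at distance at least $\delta r/2$ from the origin. The integral over this arc is at most $6/\epsilon+o(1)$, which proves~(i).

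\emph{Part} (ii). Let $\omega(r,\mu)$ be the supremum of $g(z,\mu)/x$ over $z\in\C_+$ with $|z|=r$, and put $\Delta=|r-|\mu||$. By~\eqref{eq:green} we have $\omega(r,\mu)\leq2u/\Delta^2$. We need a second bound for small $\Delta$. If $x\leq u/2$, then $|z-\mu|\geq u/2$ and $g/x\leq8/u$. If $x>u/2$, we use $g\leq\frac12\log(1+4xu/\Delta^2)$ and note that this expression divided by $x$ decreases in $x$. Therefore
\[\omega(r,\mu)\leq\min\Big(\frac{2u}{\Delta^2},\ \frac{8+\log(1+2u^2/\Delta^2)}u\Big),\qquad\text{and so}\qquad\int_0^\infty\omega(r,\mu)\D r\leq C.\]
For $\omega(r)=\sum_n\omega(r,\mu_n)$ it follows that
\[\int_0^r\omega(s)\D s\leq C\,\#\{n:|\mu_n|\leq2r\}+8r\sum_{|\mu_n|>2r}\frac{u_n}{|\mu_n|^2}=o(r).\]
Choose $\epsilon_j\to0$, $\epsilon_j>0$, such that the mean of $\omega$ over $[2^j,2^{j+1})$ is at most $\epsilon_j^2$. Let $\mathcal E$ contain the points of this interval where $\omega>\epsilon_j$, and also all $r$ within distance $1$ of some $|\mu_n|$. Then $\mathcal E$ has density zero, and $\omega(r)\to0$ outside it. Once $\omega(r)<t$, the integral over the half-circle is at most
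\[\int_{-\pi/2}^{\pi/2}e^{-(t-\omega(r))r\cos\varphi}\,r\,\D\varphi\leq\frac\pi{t-\omega(r)}.\qedhere\]
\end{proof}

\end{document}
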